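\documentclass[11pt,reqno]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{Point-primitive generalized quadrangles of known order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bamberg, Popiel and Praeger conjectured that a point-primitive automorphism group of a finite thick generalized quadrangle is affine or almost simple. We prove this for all orders $(s,t)$ outside an explicit arithmetic family. In particular, it holds when $\gcd(s,t)>1$, and for every order for which a quadrangle is known to exist. We then show that, with finitely many exceptions, a point-primitive quadrangle of known order is classical or arises from a pseudo-hyperoval. No assumption is made about the action on lines.
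\newline
\noindent\text{Keywords:} generalized quadrangle, primitive group, Singer quadrangle, O'Nan-Scott type
\end{abstract}

\maketitle

\section{Introduction}
A finite generalized quadrangle $\cS=(\cP,\cL)$ of order $(s,t)$ is a geometry with $s+1$ points on each line and $t+1$ lines on each point, whose incidence graph has diameter $4$ and girth $8$. It is thick if $s,t\ge2$. Every known thick example has order
\[
(u,u),\ (u,u^2),\ (u^2,u),\ (u^2,u^3),\ (u^3,u^2),\ (u-1,u+1)\ \text{ or }\ (u+1,u-1)
\]
for a prime power $u$. We call these the \emph{known orders}, and the first five the \emph{classical orders}. The classical quadrangles, among which we count their duals, are those attached to the groups ${\rm PSp}(4,u)$, ${\rm PSU}(4,u)$ and ${\rm PSU}(5,u)$. Each has a point-primitive automorphism group. The only other known point-primitive quadrangles arise from pseudo-hyperovals, and De Winter and K. Thas \cite{DWT} proved that every thick quadrangle with an abelian point-regular group arises in this way.

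Most results on primitive quadrangles need a hypothesis on the lines. Bamberg et al.\ \cite{BGMRS} proved that a group which is primitive on points and on lines is almost simple. Burness, Feng and Lu \cite{BFL} recently showed that the quadrangle is classical if such a group is also flag-transitive. For point-primitive, line-transitive groups of affine or holomorph type, see \cite{BGPP,BPP17}.

Less is known under point-primitivity alone. Bamberg, Popiel and Praeger \cite{BPP19} conjectured that the group is then affine or almost simple. In the notation of \cite{Praeger}, they excluded the O'Nan-Scott type HC and restricted the types HS, SD, CD and PA. For the type TW they obtained only a bound on numbers of fixed points. Di and Feng \cite{DF} introduced multipliers of Singer quadrangles, used them to exclude the type HS, and shortened the lists for SD and CD. Bamberg and Evans \cite{BE} excluded sporadic socles. Our first theorem applies to all six types in the conjecture.

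\begin{thm}\label{thm_red}
Let $G$ be a point-primitive automorphism group of a finite thick generalized quadrangle of order $(s,t)$. Suppose that $G$ is neither affine nor almost simple, and let $T$ be a simple factor of its socle. Then $s+t$ divides $st+1$, and the integers $s+t$, $|\cP|$ and $|T|$ have the same prime divisors. In particular, $s$ and $t$ are odd and coprime.
\end{thm}

\begin{cor}\label{cor_red}
Let $G$ be a point-primitive automorphism group of a finite thick generalized quadrangle of order $(s,t)$. If $\gcd(s,t)>1$, then $G$ is almost simple. If $(s,t)$ is a known order, then $G$ is affine or almost simple.
\end{cor}

For the known orders we also settle the almost simple case, up to finitely many quadrangles.

\begin{thm}\label{thm_class}
With finitely many exceptions, a thick generalized quadrangle of known order with a point-primitive automorphism group is classical or arises from a pseudo-hyperoval.
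\end{thm}

Flag-transitivity forces a point stabilizer to be large, and this is a starting point of \cite{BFL}. Here a stabilizer may have bounded order. We deal with small stabilizers through the primes that divide $|\cP|$ but not $s+t$, and through the theorem of Bilu and Tichy \cite{BT}. The latter rests on Siegel's theorem, so we cannot list the exceptions in Theorem \ref{thm_class}. We also do not prove the conjecture for the orders allowed by Theorem \ref{thm_red}.

Section 2 collects facts on quadrangles. Sections 3 and 4 prove Theorem \ref{thm_red} and Corollary \ref{cor_red}. Sections 5 and 6 prove Theorem \ref{thm_class}, for socles of unbounded and of bounded rank respectively.

\section{Preliminaries}
Throughout, $\cS=(\cP,\cL)$ is a finite thick generalized quadrangle of order $(s,t)$. For an automorphism $g$, let $\cP_0(g)$ be the set of its fixed points, and let $\cP_1(g)$ be the set of points $x$ such that $x^g$ is collinear with $x$ and distinct from $x$. Both sets are invariant under the centralizer of $g$. We write $m_r$ for the $r$-part of an integer $m$, and $\Phi_i$ for the $i$-th cyclotomic polynomial.

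\begin{lemma}[{\cite[1.2.1--1.2.3, 1.8.1, 2.2.1]{PT}}]\label{lem_basic}
We have $|\cP|=(s+1)(st+1)$, $s\le t^2$ and $t\le s^2$. Each point is noncollinear with $s^2t$ points. If $\cS'$ is a subquadrangle of order $(s',t')$, possibly thin or equal to $\cS$, then
\begin{itemize}
\item[(i)] a set of pairwise noncollinear points of $\cS'$ has size at most $s't'+1$;
\item[(ii)] $s'=s$ or $s't'\le s$, and dually $t'=t$ or $s't'\le t$.
\end{itemize}
\end{lemma}

The inequalities between $s$ and $t$ give
\begin{equation}\label{eq_size}
\max\{s,t\}+1<|\cP|^{1/2},\qquad s+1>|\cP|^{1/4},\qquad st<|\cP|^{3/4}.
\end{equation}
The next lemma is stated in \cite[2.4.1]{PT} for one automorphism, and the same proof applies to a group.

\begin{lemma}\label{lem_fix}
Suppose that a group of automorphisms fixes a point and a line. Then either some fixed point is collinear with all other fixed points, or the fixed substructure is a grid, a dual grid or a thick subquadrangle.
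\end{lemma}

\begin{lemma}[{\cite[Theorem 1.3]{BPP19}}]\label{lem_45}
If $(s,t)\ne(2,4)$, then a nonidentity automorphism fixes fewer than $|\cP|^{4/5}$ points.
\end{lemma}

Let $N$ be the point-line incidence matrix. The nonzero eigenvalues of $NN^{\top}$ are $(s+1)(t+1)$, which is simple, and $s+t$. Let $\chi$ be the character of ${\rm Aut}(\cS)$ on the $(s+t)$-eigenspace. It is integer-valued, and it is also the character on the $(s+t)$-eigenspace of $N^{\top}N$. Taking the trace of $gNN^{\top}$ gives Benson's formula \cite[1.9.1]{PT}:
\begin{equation}\label{eq_benson}
(t+1)|\cP_0(g)|+|\cP_1(g)|=(s+1)(t+1)+(s+t)\chi(g).
\end{equation}
As in \cite{PTV}, we call $g$ \emph{anisotropic} if $\cP_0(g)=\cP_1(g)=\varnothing$. Formula \eqref{eq_benson} has the following well-known consequence.

\begin{lemma}\label{lem_anis}
If $\cS$ has an anisotropic automorphism, then $s+t$ divides $st+1$. In particular, $\gcd(s,t)=1$.
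\end{lemma}

For primes that do not divide $s+t$, the character value in \eqref{eq_benson} can be determined. Character arguments of a similar kind are used for point-regular groups in \cite{Feng,Ott,NS}.

\begin{lemma}\label{lem_good}
Let $g$ be an automorphism of prime order $r$, where $r\nmid s+t$. If $g$ fixes no point, or fixes no line, then
\[
(t+1)|\cP_0(g)|+|\cP_1(g)|\in\{st+1,\ (s+1)(t+1)\}.
\]
\end{lemma}
\begin{proof}
Suppose that $g$ fixes no point. Then the permutation module on $\cP$ over the $r$-adic integers is free over $\mathbb Z_r\langle g\rangle$. By Fitting's lemma, it has a direct summand corresponding to the eigenvalues of $NN^{\top}$ that are $r$-adic units. This summand is projective, so its character vanishes at $g$. That character is $\chi$ or $\chi+1$. Hence $\chi(g)\in\{0,-1\}$, and we apply \eqref{eq_benson}. If $g$ fixes no line, we argue in the same way with $\cL$ and $N^{\top}N$.
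\end{proof}

\section{Point-primitive groups of type HS, HC, SD, CD or TW}
In this section $G$ is point-primitive of one of these five types, with socle $M=T_1\times\cdots\times T_k$ and $T_i\cong T$.

\begin{lemma}\label{lem_cent}
If $1\ne g\in T_i$, then $\cP_0(g)=\varnothing$, and $\cP_1(g)$ is either empty or equal to $\cP$.
\end{lemma}
\begin{proof}
It suffices to show that $C_G(T_i)$ is transitive on $\cP$. For the types HS, HC, SD and CD, the product of the $T_j$ with $j\ne i$ is already transitive.

For the type TW, the normalizer of $T_i$ in a point stabilizer $G_x$ induces every inner automorphism of $T_i$. Given $g\in T_i$, choose $h\in G_x$ that acts on $T_i$ as $g$ does. Then $h^{-1}g$ centralizes $T_i$ and maps $x$ to $x^g$. As $C_G(T_i)$ also contains each $T_j$ with $j\ne i$, it is transitive.
\end{proof}

\begin{prop}\label{prop_S}
Every prime divisor of $|T|$ divides $s+t$, and $M$ contains an anisotropic element.
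\end{prop}
\begin{proof}
Let $g\in T_1$ have prime order $r$. If $r\nmid s+t$, then $0<|\cP_1(g)|<|\cP|$ by Lemma \ref{lem_good}, contrary to Lemma \ref{lem_cent}.

Suppose that $M$ has no anisotropic element. By Lemma \ref{lem_cent}, each orbit $x^{T_i}$ consists of pairwise collinear points. It therefore lies on a unique line $\ell_i(x)$, and $\ell_i(x^h)=\ell_i(x)^h$ for $h\in M$. If the lines $\ell_i(x)$ all coincide, then $M$ fixes this line, which is impossible. So $\ell_i(x)\ne\ell_j(x)$ for some $i,j$ and one point $x$, and hence for every point $x$.

Take nonidentity elements $g\in T_i$ and $h\in T_j$. The points $x$ and $x^{gh}$ differ from $x^g$, and they lie on the distinct lines $\ell_i(x^g)$ and $\ell_j(x^g)$ through $x^g$. So they are distinct and noncollinear. Thus $gh$ is anisotropic, a contradiction.
\end{proof}

\section{Point-primitive groups of type PA}
Now let $G$ have type PA. Then $\cP=\Omega^k$ with $k\ge2$, and the socle $M=T_1\times\cdots\times T_k$ acts coordinatewise. Fix a point $x$, and put $n=|\Omega|$, $U_i=(T_i)_x$ and $B_i=\prod_{j\ne i}T_j$. The group $G_x$ permutes the $T_i$ transitively. A point stabilizer of $T$ on $\Omega$ is nontrivial and fixes only one element of $\Omega$. So the set of fixed points of $U_i$ is $x^{B_i}$, and it has size $n^{k-1}\ge|\cP|^{1/2}$.

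\begin{lemma}\label{lem_row}
The group $U_1$ fixes no line.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $\cS'$ be the fixed substructure of $U_1$. The perfect group $B_1$ is transitive on its points, so $\cS'$ is not a dual grid. By \eqref{eq_size} these points are not all on a line, so by transitivity none of them is collinear with all the others. By Lemma \ref{lem_fix}, $\cS'$ is a grid or a thick subquadrangle.

Suppose that $\cS'$ is a grid, with lines $\ell_1,\ell_2$ through $x$. As $B_1$ is perfect, it preserves both parallel classes. Hence $U_2$ fixes $\ell_1$ and $\ell_2$, so these are also the two lines through $x$ in the grid fixed by $U_2$. Let $K_1,K_2$ be the stabilizers of $\ell_1,\ell_2$ in $M$. The transitivity of $B_j$ on its grid gives $B_j=(B_j\cap K_1)(B_j\cap K_2)$ for $j=1,2$. So $K_1K_2$ is a union of cosets of each of the normal subgroups $B_1$ and $B_2$, and therefore $K_1K_2=M$. Since $K_1\cap K_2=M_x$, we obtain
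\[
|\cP|=|K_1:M_x|\,|K_2:M_x|\le(s+1)^2,
\]
a contradiction.

So $\cS'$ is thick, of order $(s',t')$ say. It has fewer than $2s'^2t'$ points, and thus
\begin{equation}\label{eq_chain}
s^2t<4s'^4t'^2.
\end{equation}
The simple group $T$ is not a Frobenius group on $\Omega$. So some nonidentity $a\in U_1$ fixes a subquadrangle $\cS''$ that properly contains $\cS'$. Let $(s'',t'')$ be its order. We use Lemma \ref{lem_basic}(ii) repeatedly. If $s'=s$, then $t\ge st''\ge s^2t'>s^2$, which is impossible. Hence $s'<s$, dually $t'<t$, and so $s,t\ge s't'$.

Suppose that $s''<s$ and $t''<t$, and put $\mu=\min\{s',t'\}$. Then $s,t\ge s''t''\ge s't'\mu$. This contradicts \eqref{eq_chain}, because $\mu t'\ge s'$ and $\mu^2\ge4$. If $t''=t$, then $s\ge s't$, so $s^2t\ge s'^5t'^3$, and \eqref{eq_chain} fails again.

Therefore $s''=s$ and $t\ge st''$. Now \eqref{eq_chain} gives $t't''<4s'$. This rules out $t''\ge s't'$, so $t''=t'$ for every choice of $a$. From $s't'\le s\le t'^2<4s'$ we get $s'=t'\in\{2,3\}$. If $s'=3$, then $s\ge9$, $t\ge27$ and $|\cP|>40^2$, whereas $\cS'$ has $40$ points. If $s'=2$, then $s=4$, $n=15$, $k=2$ and $t=11$. As $n$ is odd, $U_1$ contains an involution. It fixes an even number of the $12$ lines through $x$, so more than three. Taking it as $a$ gives $t''>t'$, a contradiction.
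\end{proof}

\begin{prop}\label{prop_PA}
Every prime divisor of $|T|$ divides $s+t$, and $M$ contains an anisotropic element.
\end{prop}
\begin{proof}
By Lemma \ref{lem_row}, no orbit of any $B_i$ contains two collinear points. Let $1\ne a\in T_1$. As $a\in B_2$, we have $\cP_1(a)=\varnothing$. The set $\cP_0(a)$ is a union of $B_1$-orbits.

We claim that $a$ fixes no line. Any fixed line is fixed pointwise, since $\cP_1(a)=\varnothing$. No fixed point is collinear with the other points of its $B_1$-orbit. So if there is a fixed line, Lemma \ref{lem_fix} shows that $a$ fixes a proper subquadrangle of order $(s,t')$ with $t'\ge1$. This contains $n^{k-1}$ pairwise noncollinear points. Lemma \ref{lem_basic} then gives $n^{k-1}\le st'+1\le t+1$, contrary to \eqref{eq_size}. The claim follows.

Suppose that $a$ has prime order not dividing $s+t$. Then Lemma \ref{lem_good} gives $0<|\cP_0(a)|\le s+1$. This is impossible, as $|\cP_0(a)|$ is a multiple of $n^{k-1}$. Finally, $T$ has an element with no fixed point on $\Omega$, and the corresponding element of $T_1$ is anisotropic.
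\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm_red}.} By the O'Nan-Scott Theorem, Proposition \ref{prop_S} or \ref{prop_PA} applies. By Lemma \ref{lem_anis}, $s+t$ divides $st+1$, and hence divides $|\cP|$. Also $|\cP|$ divides a power of $|T|$, and every prime divisor of $|T|$ divides $s+t$. So the three integers have the same prime divisors. Since $|T|$ is even and $\gcd(s,t)=1$, both $s$ and $t$ are odd.\qed
\medskip

\noindent\textbf{Proof of Corollary \ref{cor_red}.} Suppose that $G$ is affine. An element of its abelian socle that maps a point $x$ to a point not collinear with $x$ is anisotropic, so $\gcd(s,t)=1$. Together with Theorem \ref{thm_red}, this proves the first statement, which covers the classical orders.

It remains to see that the other two known orders violate the conclusion of Theorem \ref{thm_red}. For the order $(u-1,u+1)$, the number $|\cP|=u^3$ is a prime power, while $|T|$ is not. For the order $(u+1,u-1)$, every prime divisor of $s+1=u+2$ would divide $2u$. Then $u$ and $u+2$ are both powers of $2$, so $t=1$.\qed

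\section{Almost simple groups of unbounded rank}
Suppose that Theorem \ref{thm_class} is false, and take a sequence of counterexamples $(\cS,G)$ with $|\cP|\to\infty$. All asymptotic notation refers to this sequence, and we pass to subsequences freely. By Corollary \ref{cor_red} and \cite{DWT}, $G$ is almost simple. Let $T$ be its socle and let $x$ be a point.

By Guralnick's theorem \cite{Gur}, a transitive nonabelian simple group of prime power degree is $2$-transitive or has degree $27$. So the order is not $(u-1,u+1)$. We may assume that it is always $(u+1,u-1)$, or always in the same row of Table \ref{tab}.

\begin{table}[h!]
\centering
\caption{The classical orders}\label{tab}
\begin{tabular}{ccc}
\hline
$(s,t)$ & $|\cP|=F(u)$ & $\theta$\\
\hline
$(u,u)$ & $(u+1)(u^2+1)$ & $1/3$\\
$(u,u^2)$ & $(u+1)(u^3+1)$ & $1/2$\\
$(u^2,u)$ & $(u^2+1)(u^3+1)$ & $1/5$\\
$(u^2,u^3)$ & $(u^2+1)(u^5+1)$ & $1/7$\\
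$(u^3,u^2)$ & $(u^3+1)(u^5+1)$ & $1/4$\\
\hline
\end{tabular}
\end{table}

In the table, $\theta$ is the multiplicity of the root $-1$ of $F$, divided by $\deg F$. Let $\beta$ be the largest divisor of $|\cP|$ whose prime factors all divide $u+1$. The corresponding parts of $\Phi_4(u)$, $\Phi_6(u)$ and $\Phi_{10}(u)$ are at most $2$, $3$ and $5$. So for the classical orders we have
\begin{equation}\label{eq_beta}
\beta=O(|\cP|^{\theta}).
\end{equation}
A check of the five rows also shows that
\begin{equation}\label{eq_bad}
\text{a prime dividing both $|\cP|$ and $(s+t)(t+1)$ divides $u+1$.}
\end{equation}

\begin{lemma}\label{lem_classsize}
Let $g\in T$ have prime order $r$. If $g$ fixes a point, or if $r\nmid s+t$, then $|g^T|>|\cP|^{1/5}$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem_45} and \ref{lem_good} and by \eqref{eq_size}, one of $\cP_0(g)$ and $\cP_1(g)$ is nonempty and has size less than $|\cP|^{4/5}$. This set is a union of $C_T(g)$-orbits. Each such orbit has length at least $|C_T(g)|/|T_x|=|\cP|/|g^T|$.
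\end{proof}

For the rest of this section, either $T={\rm Alt}(d)$, or $T$ is a classical group over $\mathbb F_q$ with a natural module of dimension $d$. In both cases we assume that $d\to\infty$. In the classical case, suppose that a preimage of $g$ centralizes a subspace of codimension $\nu$. Counting matrices of rank at most $\nu$ over $\mathbb F_{q^2}$, we get
\begin{equation}\label{eq_nu}
|g^T|\le q^{4\nu d}.
\end{equation}

\begin{lemma}\label{lem_tiny}
We have $|T_x|=|T|^{o(1)}$.
\end{lemma}
\begin{proof}
Let $T={\rm Alt}(d)$. If $G_x$ is primitive of degree $d$, then $|G_x|<4^d$ by \cite{PS}. Otherwise $T_x$ contains a double transposition $g$, and Lemma \ref{lem_classsize} gives $|\cP|<d^{20}$. Then $\cP$ is the set of $m$-subsets for some $m\le20$. So $g$ fixes a proportion $1-o(1)$ of the points, contrary to Lemma \ref{lem_45}.

Let $T$ be classical. Suppose first that $T_x$ stabilizes a subspace of dimension or codimension $m\le d/2$, chosen as small as possible. We include here, with $m=1$, the orthogonal subgroups of symplectic groups in characteristic $2$. Then $|\cP|\ge q^{md/5}$, and $T_x$ contains long root elements. If $m>d/4$, this contradicts Lemma \ref{lem_classsize} and \eqref{eq_nu}.

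So let $m\le d/4$. A classical group of dimension $d'$ has $q^{cd'+O(1)}$ long root elements, where $c=1$ for symplectic groups and $c=2$ otherwise. The group $T_x$ contains a group of the same type as $T$ in dimension at least $d-2m$, except in the orthogonal case just mentioned, where it contains about $q^{d-1}$ transvections. So some long root element fixes a proportion at least $q^{-4m-O(1)}$ of the points. This contradicts Lemma \ref{lem_45}.

In all other cases $|\cP|\ge q^{d^2/5}$, by Aschbacher's theorem \cite{Asch} and the structure of the subgroups given in \cite[Chapter 4]{KL}. By Lemma \ref{lem_classsize} and \eqref{eq_nu}, no element of prime order in $T_x$ has $\nu\le2\sqrt d$. This excludes the classes $\mathcal C_2$, $\mathcal C_4$, $\mathcal C_5$ and $\mathcal C_8$, and the class $\mathcal C_3$ with extension degree at most $\sqrt d$. The other members of $\mathcal C_3$, and those of $\mathcal C_6$ and $\mathcal C_7$, have order $q^{O(d^{3/2})}$. The remaining, almost simple, subgroups have order at most $\max\{q^{6d},(d+2)!\}$ by \cite{Lie}.
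\end{proof}

\begin{prop}\label{prop_unb}
The case $d\to\infty$ does not occur.
\end{prop}
\begin{proof}
By Lemma \ref{lem_tiny}, we have $|\cP|=|T|^{1-o(1)}$. For the order $(u+1,u-1)$, the number $|\cP|=u^2(u+2)$ has a prime power divisor of size about $|\cP|^{2/3}$. But the order formulas show that a Sylow subgroup of $T$ has order at most $|T|^{1/2+o(1)}$. So the order is classical.

Let $T={\rm Alt}(d)$. For each prime $r\le d/6$, an $r$-cycle (or a double transposition if $r=2$) has fewer than $|\cP|^{1/5}$ conjugates. So $r$ divides $s+t$ by Lemma \ref{lem_classsize}. The primes greater than $d/6$ contribute at most $4^{6d}$ to $d!$. By \eqref{eq_bad} we get $\beta\ge|\cP|/4^{6d}$, contrary to \eqref{eq_beta}.

Let $T$ be classical of characteristic $p$, and put $m=\lfloor d/100\rfloor$. Modulo scalars, $T$ contains ${\rm SL}(m,q)^{49}$, and the elements of each factor have $\nu\le2m$. By \eqref{eq_nu} they have at most $q^{0.08d^2}<|\cP|^{1/5}$ conjugates. So every prime divisor of $|{\rm SL}(m,q)|$, including $p$, divides $s+t$. The $p'$-part of $|{\rm SL}(m,q)|^{49}$ exceeds $q^{d^2/500}$, and $|T|_p\ge|T|^{1/2}q^{-d}$. Hence $\beta\ge|\cP|^{1/2}q^{d^2/600}$, again contrary to \eqref{eq_beta}.
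\end{proof}

\section{Almost simple groups of bounded rank}
By Proposition \ref{prop_unb} and the classification of finite simple groups, we may assume that $T=T(q)$ has a fixed Lie type and characteristic $p$, where $q\to\infty$. The prime $p$ may vary. We write $|T|=q^n\Pi(q)/\delta$, where $\delta$ is constant and $\Pi$ is a product of cyclotomic polynomials of degree $n+l$. The maximal tori have order $\asymp q^l$. We have $n\ge l$, with equality only for $\PSL(2,q)$.

\begin{lemma}\label{lem_cases}
We may assume that one of the following holds throughout the sequence.
\begin{itemize}
\item[(a)] $T_x$ is parabolic.
\item[(b)] $T_x=T(q_0)$, where $q=q_0^e$, $e$ is prime, and $q_0,e\to\infty$.
\item[(c)] $|\cP|=P(z)$, where $q$ is a fixed power of the integer $z$, and $P\in\Q[Z]$ is fixed. The root $0$ of $P$ has multiplicity between $1$ and $\frac12\deg P$, and all other roots are roots of unity.
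\item[(d)] $T$ is a Suzuki or Ree group, $q=pz^2$, and $|\cP|=P(z)$ for a fixed $P\in\Q[Z]$. The root $0$ has multiplicity $\frac12\deg P\ge2$, and $P$ has a nonzero real root.
\end{itemize}
\end{lemma}
\begin{proof}
We use the description of the maximal subgroups in \cite{Asch}, \cite[Chapters 4 and 5]{KL} and \cite{LS}. For a fixed Lie type, a nonparabolic $T_x$ satisfies one of the following: it has bounded order; it is a subfield subgroup, possibly twisted; or it is commensurable, with bounded indices, to the group of rational points of a proper connected reductive subgroup $\bar H$ of the ambient algebraic group $\bar T$.

The first two possibilities give (b) or (c). In the third there are finitely many order formulas for $T_x$. If $\bar T$ has $n_1$ more positive roots than $\bar H$, then $n_1\ge1$ and $\dim\bar T-\dim\bar H\ge2n_1$. This gives (c), unless the order of $T_x$ involves $\sqrt{pq}$. That happens only for certain torus normalizers in the Suzuki and Ree groups. Their indices are polynomials in $z$ that are divisible by $q-1$, and we get (d).
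\end{proof}

\begin{lemma}\label{lem_pm}
The order of $\cS$ is classical.
\end{lemma}
\begin{proof}
Suppose that the order is $(u+1,u-1)$, with $u$ a power of the prime $r$. Then $|\cP|_r\ge u^2\sim|\cP|^{2/3}$. Case (b) is excluded as in Proposition \ref{prop_unb}. In the other cases $|\cP|_p=O(|\cP|^{1/2})$, so $r\ne p$. A Sylow $r$-subgroup normalizes a maximal torus, so $|T|_r=O(q^l)$. Hence $|\cP|=O(q^{3l/2})$.

Comparing dimensions leaves the following actions:
\begin{itemize}
\item $2$-transitive actions, which are impossible;
\item the rank $3$ parabolic actions of $\PSL(4,q)$, $\PSL(5,q)$, ${\rm PSp}(4,q)$, ${\rm PSU}(4,q)$ and ${\rm P\Omega}^{\pm}(8,q)$;
\item $\PSL(3,q)$ on flags;
\item $\PSL(2,q_0^2)$ on the cosets of ${\rm PGL}(2,q_0)$.
\end{itemize}
A quadrangle with a rank $3$ group on points is classical or has order $(3,5)$, by \cite{BVM}. On flags, the nontrivial subdegrees of $G$ are $2q$, $2q^2$ and $q^3$. No sum of these equals $s(t+1)\sim q^2$.

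In the last case $u^2(u+2)=q_0(q_0^2+1)/\delta$. So $q_0^2+1=cu^2$ for a bounded integer $c$, which we may take to be constant. Then $u+2=cq_0/\delta$, and $q_0^2+1=c(cq_0/\delta-2)^2$. This holds for only finitely many $q_0$.
\end{proof}

\begin{lemma}\label{lem_par}
Case (a) does not occur.
\end{lemma}
\begin{proof}
The nontrivial normal subgroup $O_p(T_x)$ of $G_x$ fixes no point other than $x$. So $p$ divides $s^2t$, and $u$ is a power of $p$. Thus $|\cP|=1+s+st+s^2t$ has exactly four nonzero digits in base $p$, each equal to $1$.

Let $W$ be the Weyl group of the $BN$-pair of $T$, and let $W^J$ be the set of minimal coset representatives belonging to $T_x$. The Bruhat decomposition gives $|\cP|=\sum_{w\in W^J}q_w$. Here $q_w$ is a power of $q$, and it increases strictly along a reduced expression. For $q>|W|$, distinct values of $q_w$ contribute distinct digits. So every element of $W^J$ has length at most $3$.

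It follows that the action is $2$-transitive, or is that of $\PSL(3,q)$ on flags, or is the action on a maximal parabolic subgroup with $W$ of type $B_2$. The first is impossible. In the second, $|\cP|=1+2q+2q^2+q^3$. This forces $s=2q$, $st=2q^2$ and $s^2t=q^3$, which are incompatible. In the third, $T$ acts with rank $3$ on the points of a classical quadrangle $\cS_0$. For both $\cS$ and $\cS_0$, the collinearity graph is the orbital graph of smaller valency, and the lines are its maximal cliques. So $\cS=\cS_0$ is not a counterexample.
\end{proof}

We now state the theorem of Bilu and Tichy. The Dickson polynomials are defined by $D_m(Z+a/Z,a)=Z^m+(a/Z)^m$.

\begin{thm}[{\cite{BT}}]\label{thm_BT}
Let $P,F\in\Q[Z]$ be nonconstant, and suppose that $P(z)=F(u)$ has infinitely many integer solutions. Then $P=\phi\circ f\circ\lambda$ and $F=\phi\circ g\circ\mu$, where $\phi,\lambda,\mu\in\Q[Z]$, the polynomials $\lambda,\mu$ are linear, and $(f,g)$ or $(g,f)$ is one of
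\begin{gather*}
(Z^m,\ aZ^ih(Z)^m)\ \text{ with }0\le i<m,\qquad (Z^2,\ (aZ^2+b)h(Z)^2),\\
(D_m(Z,a^{m'}),\ D_{m'}(Z,a^m))\ \text{ with }\gcd(m,m')=1,\\
(a^{-m/2}D_m(Z,a),\ -b^{-m'/2}D_{m'}(Z,b))\ \text{ with }\gcd(m,m')=2,\\
((aZ^2-1)^3,\ 3Z^4-4Z^3).
\end{gather*}
Here $a,b$ are nonzero rationals and $h\in\Q[Z]$.
\end{thm}

\begin{lemma}\label{lem_poly}
Cases (c) and (d) do not occur.
\end{lemma}
\begin{proof}
We apply Theorem \ref{thm_BT} with $F$ as in Table \ref{tab}. Each $F$ is indecomposable. This is clear in prime degree. For $Z^4+Z^3+Z+1$, the leading coefficients force a quadratic inner factor to be $Z^2+Z/2$, up to a linear map. For $Z^8+Z^5+Z^3+1$, they force an inner factor $Z^2$ or $Z^4+Z/2$. In no case is $F$ a polynomial in this factor. So $\deg\phi$ is $\deg F$ or $1$.

\emph{Case 1: $\deg\phi=\deg F$.} Then $P=F\circ\psi$ with $\psi\in\Q[Z]$. Since $-1$ is the only real root of $F$, we have $\psi(0)=-1$. Let $c$ be the leading coefficient of $\psi$.

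In case (c), take a factor $\Phi\in\{\Phi_4,\Phi_6,\Phi_{10}\}$ of $F$. The roots of $\Phi\circ\psi$ are nonzero roots of $P$, so their product has absolute value $1$. Hence $|c|^{\deg\Phi}=\Phi(-1)\in\{2,3,5\}$, which is impossible for rational $c$.

In case (d), the multiplicity of the root $0$ is at most $\theta\deg P$. So $\theta=1/2$ and $\psi+1$ is a monomial. Then $P$ has no nonzero real root, a contradiction.

\emph{Case 2: $\deg\phi=1$.} The derivative of $F$ is not a power of a linear polynomial, $\deg F\ne6$, and the quartic $F$ has a squarefree derivative. So either $f=Z^m$ in one of the first two pairs, or $f$ and $g$ are Dickson polynomials.

Suppose that $f=Z^m$, so that $P=c(Z-z_0)^m+c_0$. As $P$ has two distinct roots, $c_0\ne0$. So the roots are simple and we are in case (c). They lie on a circle with centre $z_0\ne0$, which meets the unit circle at most twice. Hence $m\le3$. If $m=3$, then $P=cZ(Z^2-3z_0Z+3z_0^2)$ and $3z_0^2=1$, which is impossible.

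If $m=2$, then $|\cP|=O(q^2)$ and $T_x$ is not parabolic. So $T=\PSL(2,q)$, $T_x$ is dihedral, $P=Z(Z\pm1)/2$ and $c_0=-1/8$. The form of $g$ shows that $8F+1$ has at most two simple roots. However, $8F+1$ is squarefree. For the cubic $F$, this holds because $F'$ has no real root. In degrees $4,5,7,8$, the $2$-adic Newton polygon of $8F+1$ is one segment of slope $3/\deg F$, so $8F+1$ is irreducible.

Suppose that $f$ and $g$ are Dickson polynomials. Those of even degree at least $4$ are decomposable, and those of odd degree are odd functions. The polynomials $F$ of degrees $5$ and $7$ have no term of degree $\deg F-1$ but have a term $Z^2$. So $F$ is the cubic, $g=D_3(Z,a^m)$ and $f=D_m(Z,a^3)$ with $3\nmid m$. Since $F'$ has no real root, $a^m<0$. Thus $a<0$, $m$ is odd and $m\ge5$.

The critical values of $f$ are then nonreal. So $P$ has simple roots, of which only $0$ is real, and we are in case (c). The roots lie on a noncircular ellipse, possibly degenerate, which meets the unit circle at most four times. Hence $m=5$, and for some rationals $z_0,b,c_0,c_1,c_2$ we have
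\[
Z(Z^4+c_1Z^3+c_2Z^2+c_1Z+1)=(Z-z_0)^5-5b(Z-z_0)^3+5b^2(Z-z_0)+c_0.
\]
The coefficients of $Z^4$ and $Z^2$ give $z_0=0$ or $3b=2z_0^2-1$. The coefficient of $Z$ then gives $5b^2=1$ or $z_0^2\in\{1/5,4/5\}$, respectively. Neither has a rational solution.
\end{proof}

In case (b) there is no fixed polynomial, and we argue differently.

\begin{lemma}\label{lem_sub}
Case (b) does not occur.
\end{lemma}
\begin{proof}
Put $w=q/q_0$. Then $|T_x|=q^{o(1)}$ and
\begin{equation}\label{eq_sub}
|\cP|=w^n\,\Pi(q)/\Pi(q_0)\sim w^{2n+l}.
\end{equation}

Suppose first that $p\nmid u+1$. By \eqref{eq_bad}, $p$ is odd and divides neither $s+t$ nor $t+1$. As $p$ divides $(s+1)(st+1)$, it follows that $s,t\not\equiv0,1\pmod p$. Let $Q$ be a Sylow $p$-subgroup of $T_x$. Counting modulo $p$, each fixed point of $Q$ is on at least three fixed lines, and each of these has at least three fixed points. By Lemma \ref{lem_fix}, $Q$ fixes a thick subquadrangle of order $(s',t')$, where $s'\equiv s$ and $t'\equiv t\pmod p$. Let $v'$ be its number of points. The group $N_T(Q)$ is transitive on these points. A root subgroup of $T$ centralizes $Q$, so $v'\ge q^{1-o(1)}$.

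The group $Q$ contains a regular unipotent element. So it lies in a unique Borel subgroup, and $C_T(Q)$ is a $p$-group. Hence a Hall $p'$-subgroup of $N_T(Q)$ is abelian and acts faithfully on the Frattini quotient of $Q$. Its order is therefore less than $|Q|$. Thus the $p'$-part of $v'$ is $q^{o(1)}$. On the other hand $p\nmid s'+t'$, so one of the factors $s'+1$ and $s't'+1$ of $v'$ is coprime to $p$. By \eqref{eq_size} both factors exceed $v'^{1/4}$, a contradiction.

So $p$ divides $u+1$. Then $w^n\le\beta$, and \eqref{eq_beta} gives $\theta\ge n/(2n+l)\ge1/3$. Hence either $(s,t)=(u,u)$ and $T=\PSL(2,q)$, or $(s,t)=(u,u^2)$. In the first case, $w$ divides $2(u+1)$ and $w\sim u+1$, so $w=u+1$. Then $F(u)<w^3<w(q^2-1)/(q_0^2-1)$, contrary to \eqref{eq_sub}.

Let $(s,t)=(u,u^2)$, so that $|\cP|=(u+1)^2\Phi_6(u)$. Put $w_1=(u+1)_p$, $v=(u+1)/w_1$ and $\kappa=\Phi_6(u)_p$. Then $\kappa=3$ if $p=3$, and $\kappa=1$ otherwise. By \eqref{eq_sub},
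\begin{equation}\label{eq_sub2}
\kappa w_1^2=w^n,\qquad v^2\,\Phi_6(u)\,\Pi(q_0)=\kappa\,\Pi(q),\qquad v^2\sim\kappa w^{l/2}.
\end{equation}
Let $R$ be the sum of the terms of $\Pi$ of degree less than $n/2$. Since $\Phi_6(u)\equiv3\pmod{w_1}$, we have
\begin{equation}\label{eq_sub3}
3v^2\,\Pi(q_0)\equiv\kappa R(q)\pmod{w_1}.
\end{equation}

Suppose that $n>l$. As $w_1=q^{n/2-o(1)}$, both sides of \eqref{eq_sub3} are $o(w_1)$, so they are equal. Comparing their sizes gives $q_0^{\,n+l/2}\asymp q^{\deg R-l/2}$. This is impossible, because the left side tends to infinity and is $q^{o(1)}$.

Suppose that $n=l=1$, and put $b=\Pi(q_0)=q_0^2-1$. By \eqref{eq_sub3}, the number $j=(3bv^2+\kappa)/w_1$ is an integer. Since $\Phi_6(u)=w_1^2v^2(1+O(1/u))$, the second equation in \eqref{eq_sub2} gives
\[
(3bv^2/w_1)^2=9\kappa^3q_0^2\,b\,(1+O(1/u)).
\]
As $q_0=q^{o(1)}$, the integer $j^2-9\kappa^3q_0^2b$ tends to $0$. So $\kappa b$ is eventually a square. But $q_0^2-1$ is not a square, and it is coprime to $3$ when $\kappa=3$. This is the final contradiction.
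\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm_class}.} An infinite sequence of counterexamples would have a subsequence as in Section 5 or as in Lemma \ref{lem_cases}. Proposition \ref{prop_unb} excludes the former. Lemmas \ref{lem_pm}, \ref{lem_par}, \ref{lem_poly} and \ref{lem_sub} exclude the latter.\qed

\section{Concluding remarks}
The conditions in Theorem \ref{thm_red} can be met, for example by $t=s+2$ with $s$ odd. For a fixed socle factor this is essentially the only possibility.

\begin{prop}
For each nonabelian simple group $T$, all but finitely many of the quadrangles in Theorem \ref{thm_red} with socle factor $T$ satisfy $t=s+2$.
\end{prop}
\begin{proof}
The prime factors of $a=s+1$ and $b=st+1$ lie in a fixed finite set, and $\gcd(a-1,b-1)=s>b^{1/4}$. By \cite{CZ}, only finitely many multiplicatively independent pairs have these properties. Otherwise $a=c^i$ and $b=c^j$ with $\gcd(i,j)=1$. Then $s=\gcd(a-1,b-1)=c-1$, so $i=1$. Since $1<t\le s^2$, we get $j=2$, that is, $t=s+2$.
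\end{proof}

The main remaining case of the conjecture therefore seems to be that of a quadrangle of order $(m-1,m+1)$, with $m$ not a prime power, which has a Singer group $T^k$ and a group of multipliers that makes it point-primitive. It would also be desirable to make Theorem \ref{thm_class} effective. We know of no exception to it.

\end{document}
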